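# The electric field between two perfect conductors: bounded remainders for all shapes and sizes, and expansions to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two perfect conductors at distance $2\varepsilon$ are placed in a harmonic background potential. For two balls in $\mathbb R^3$ we give an explicit formula for the field whose error is at most an absolute constant times the size of the background field. It holds in the whole exterior, for all radii and all $\varepsilon$. It is a special case of a formula for arbitrary $C^{1,1}$ inclusions in $\mathbb R^n$, $n\ge2$, which needs no convexity and no assumption on the contact set. For a nondegenerate contact of $C^{3,1}$ inclusions in $\mathbb R^3$, the coefficient of the singular term takes the form $a/(|\log\varepsilon|+b)$. Both regularity classes are optimal in the Hölder scale. For smooth inclusions we expand the field to all orders.

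## 1. Introduction and main results

This paper concerns the concentration of the electric field between two nearly touching perfect conductors. Our aim is to identify the whole unbounded part of the field, for inclusions of any shape and any relative size.

Let $D_1,D_2\subset\mathbb R^n$ be bounded domains at distance $2\varepsilon>0$, and let $\Omega=\mathbb R^n\setminus\overline{D_1\cup D_2}$. Write $x=(x_1,x')$ and $\mathbf n=(1,0,\dots,0)$. Choose coordinates so that $\varepsilon\mathbf n\in\partial D_1$ and $-\varepsilon\mathbf n\in\partial D_2$. Given an entire harmonic function $H$, the potential $u$ solves

$$
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
u=\text{constant on }\partial D_i,\quad \int_{\partial D_i}\partial_\nu u\,dS=0,&i=1,2,\\
u-H=O(|x|^{1-n})&\text{as }|x|\to\infty,
\end{cases}\tag{1.1}
$$

where $\nu$ is the outward normal of $D_i$.

The problem comes from the study of fiber composites [BASL]. For finite positive conductivities the field stays bounded as $\varepsilon\to0$ [LV]. For strictly convex perfect conductors it generically grows like $\varepsilon^{-1/2}$ if $n=2$, like $(\varepsilon|\log\varepsilon|)^{-1}$ if $n=3$, and like $\varepsilon^{-1}$ if $n\ge4$ [AKL, Y, BLY, LYun]. In the plane, formulas with bounded remainder were obtained for disks in [KLY1] and for strictly convex inclusions in [ACKLY].

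In three dimensions, Kang, Lim and Yun [KLY2] treated two equal balls. For radii $r_1\ge r_2$ and $R=r_1r_2/(r_1+r_2)$, Li, Wang and Xu [LWX] obtained

$$
\nabla u=\frac{\Psi+O(\sqrt\varepsilon|\log\varepsilon|)}{|\log\varepsilon|\,\big(\varepsilon+|x'|^2/(4R)\big)}\Big(\mathbf n+\frac{r_1^2}{r_2^2}\,O(|\log\varepsilon|^{-1})\Big)+O(1)\tag{1.2}
$$

in the part of the gap where $|x'|\le r_1|\log(\varepsilon/r_1)|^{-2}$, with an explicit factor $\Psi$. The error in (1.2) is unbounded. Lim and Yu [LYu] found a formula for two balls which holds in the whole exterior, with a remainder bounded in $\varepsilon$ for fixed radii.

For other shapes in $\mathbb R^3$, the finest result we know is due to Li, Li and Yang [LLY]; see also the survey [DY]. They consider relatively strictly convex $C^{k,1}$ inclusions, $k\ge3$, in a bounded domain. They determine the coefficient of the singular term up to $O(\varepsilon^{1/2-1/(2k)}|\log\varepsilon|^{-1})$, which leaves an error bound larger than $\varepsilon^{-1/2}$ for the field. Convex contacts of higher order are treated in [L], and partially flat ones in [JLX].

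We now fix our notation. We assume the following.

**(A)** At each boundary point, $D_i$ has an interior and an exterior tangent ball of radius $r_i$. Moreover $\operatorname{diam}D_i\le Lr_i$.

Any two bounded $C^{1,1}$ domains satisfy (A) for some $r_1,r_2,L$. Label them so that $r:=r_2\le r_1$, and put

$$
\|H\|=\sup\{|\nabla H(x)|:\ |x|\le\varepsilon+(L+2)r_1\}.
$$

The singular term is built from the distances $d_i(x)=\operatorname{dist}(x,D_i)$:

$$
\delta=d_1+d_2,\qquad \bar u=\frac{d_2}{\delta},\qquad \nabla\bar u=\frac{d_1\nabla d_2-d_2\nabla d_1}{\delta^2}.
$$

Estimates involving $\nabla\bar u$ hold almost everywhere. Note that $|\nabla\bar u|\le1/\delta\le1/(2\varepsilon)$, and $\nabla\bar u=\mathbf n/(2\varepsilon)$ on the segment joining $\pm\varepsilon\mathbf n$.

For two balls take $L=2$ and normalize $H(0)=0$. Let $\alpha=r_1/(r_1+r_2)$, $\beta=1-\alpha$, and $\psi=\Gamma'/\Gamma+\gamma$, where $\gamma$ is Euler's constant. Define

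$$
C_1^H=\sum_{k\ge0}\Big[\frac{H(\frac{R\mathbf n}{k+\beta})}{k+\beta}-\frac{H(\frac{-R\mathbf n}{k+1})}{k+1}\Big],\qquad
C_2^H=\sum_{k\ge0}\Big[\frac{H(\frac{R\mathbf n}{k+1})}{k+1}-\frac{H(\frac{-R\mathbf n}{k+\alpha})}{k+\alpha}\Big],
$$

$$
\Psi=\frac{\psi(\alpha)C_1^H+\psi(\beta)C_2^H}{\psi(\alpha)+\psi(\beta)},\qquad
\Lambda=2\gamma-\frac{2\psi(\alpha)\psi(\beta)}{\psi(\alpha)+\psi(\beta)}>2\gamma .
$$

This $\Psi$ is the factor in (1.2).

**Theorem 1.1.** *Let $D_1,D_2\subset\mathbb R^3$ be balls, and set*

$$
\lambda_\varepsilon=\frac{2\Psi}{\log(1+R/\varepsilon)+\Lambda}.
$$

*There are absolute constants $C,c>0$ such that, for all $r_1\ge r_2>0$ and all $\varepsilon>0$,*

$$
|\nabla u-\nabla H-\lambda_\varepsilon\nabla\bar u|\le C\|H\|\quad\text{in }\Omega,
$$

$$
|\nabla u-\lambda_\varepsilon\nabla\bar u|\le C\|H\|\Big(\frac1{\log(1+R/\varepsilon)}+e^{-c\sqrt{r/\delta}}\Big)\quad\text{in }\Omega\cap\{\delta\le r/2\}.
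$$

The constant $\Lambda$ already occurs in [Le, LYu]. What is new compared with [LYu] is that the error is uniform in the radii and tends to zero deep in the gap.

For general inclusions and $0\le s\le\varepsilon$, let

$$
D_1^s=D_1-(\varepsilon-s)\mathbf n,\qquad D_2^s=D_2+(\varepsilon-s)\mathbf n .
$$

By the triangle inequality these sets are at distance exactly $2s$. We call $(D_1^0,D_2^0)$ the *touching pair*. Limits as $\varepsilon\to0$ are always taken along such a family. Define

$$
I(\varepsilon)=\int_{\partial D_2}\frac{dS}{d_1}.
$$

This is a form of Derjaguin's proximity approximation to the capacitance [D, FLM].

**Theorem 1.2.** *Let $n\ge2$ and assume (A). There are constants $C,c,c_0>0$ depending only on $n$ and $L$, a number $M$ depending only on the touching pair, and a number $Q_0$ depending only on that pair and linearly on $H$, such that the following holds. If $\varepsilon\le c_0r$, then*

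$$
\Big|\nabla u-\nabla H-\frac{Q_0}{I(\varepsilon)+M}\nabla\bar u\Big|\le C\|H\|\quad\text{in }\Omega,\tag{1.3}
$$

$$
\Big|\nabla u-\frac{Q_0}{I(\varepsilon)+M}\nabla\bar u\Big|\le C\|H\|\Big(\frac{r^{n-2}}{I(\varepsilon)}+e^{-c\sqrt{r/\delta}}\Big)\quad\text{in }\Omega\cap\{\delta\le r/2\}.\tag{1.4}
$$

*If $\varepsilon>c_0r$, then $|\nabla u-\nabla H|\le C\|H\|$ in $\Omega$.*

By dominated convergence, $2\varepsilon I(\varepsilon)$ tends to the area of the contact set $\partial D_1^0\cap\partial D_2^0$. Hence the field blows up if and only if $Q_0\ne0$ and the contact set has area zero.

Near the origin write $\partial D_i^0=\{x_1=f_i(x')\}$, and put $f=f_1-f_2$. The contact is *nondegenerate* if the origin is the only contact point and $f=\frac12\mathbf Kx'\cdot x'+o(|x'|^2)$ with $\mathbf K$ positive definite. In the next two theorems the constants may depend on the touching pair and on $H$.

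**Theorem 1.3.** *Let $n=3$.*

*(i) Assume (A), that the contact is nondegenerate, and that*

$$
f(x')=\tfrac12\mathbf Kx'\cdot x'+(\text{a cubic form})+O(|x'|^m),\qquad 2<m\le4.\tag{1.5}
$$

*Let $\kappa=2\pi/\sqrt{\det\mathbf K}$. There is a constant $M_*$ such that, uniformly in $\Omega$ as $\varepsilon\to0$,*

$$
\nabla u=\nabla H+\Big(\frac{Q_0}{\kappa|\log\varepsilon|+M_*}+O\Big(\frac{\varepsilon^{m/2-1}}{|\log\varepsilon|^2}\Big)\Big)\nabla\bar u+O(1).
$$

*For $C^{3,1}$ boundaries one may take $m=4$, and the total error is then bounded.*

*(ii) For each $m\in(2,4)$ there are convex inclusions, smooth away from the contact point, with $f=|x'|^2+|x'|^m$ and the following property. For $H=x_1$, any constants $a,b$, and all small $\varepsilon$,*

$$
\Big\|\nabla u-\nabla H-\frac a{|\log\varepsilon|+b}\nabla\bar u\Big\|_{L^\infty(\Omega)}\ge \frac{c\,\varepsilon^{m/2-2}}{|\log\varepsilon|^{2}}.
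$$

*(iii) For each $\theta\in(0,1)$ there are convex $C^{1,\theta}$ inclusions such that, for $H=x_1$ and all small $\varepsilon$,*

$$
\inf_{\tau\in\mathbb R}\|\nabla u-\nabla H-\tau\nabla\bar u\|_{L^\infty(\Omega)}\ge c\,\varepsilon^{\theta-1}.
$$

Thus $C^{3,1}$ in (i) and $C^{1,1}$ in Theorem 1.2 cannot be lowered in the Hölder scale.

For smooth inclusions the expansion continues. Put $q=|\nabla\delta|^2$ and $\mathbf b=\nabla d_2-t\nabla\delta$. For a polynomial $P(x,t)$ in $t$, define

$$
\mathcal LP=-t(1-t)qP_{tt}+\big[\delta(\Delta d_2-t\Delta\delta)-(1-2t)q\big]P_t+2\delta\,\mathbf b\cdot\nabla_xP_t+\delta^2\Delta_xP.
$$

Define polynomials $P_k$ and functions $h_N$ by

$$
P_0=t,\qquad\partial_t^2P_{k+1}=-\mathcal LP_k,\qquad P_{k+1}|_{t=0}=P_{k+1}|_{t=1}=0,\qquad h_N=\sum_{k=0}^NP_k(x,\bar u(x)).
$$

For instance,

$$
P_1=\tfrac16t(1-t)\big[(2-t)\delta\Delta d_2-(1+t)\delta\Delta d_1-(1-2t)q\big].
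$$

**Theorem 1.4.** *Let $n\ge2$, let the boundaries be $C^\infty$, and put $\lambda=u|_{\partial D_1}-u|_{\partial D_2}$. For all $N\ge0$ and $j\ge1$,*

$$
|\nabla^j(u-\lambda h_N)|\le C_{N,j}\,\delta^{N+1-j}\quad\text{in }\Omega\cap\{\delta\le r/2\}.
$$

*If the contact is nondegenerate, there are $\varepsilon_0>0$ and $Q,A,B\in C^\infty([0,\varepsilon_0])$, with $Q(0)=Q_0$ and $A(0)\ne0$, such that*

$$
\lambda=\frac{Q(\varepsilon)}{A(\varepsilon)\rho_n(\varepsilon)+B(\varepsilon)},\qquad
\rho_n(\varepsilon)=\begin{cases}\varepsilon^{(n-3)/2}|\log\varepsilon|,&n\text{ odd},\\ \varepsilon^{(n-3)/2},&n\text{ even}.\end{cases}
$$

For $n=3$, replacing $Q,A,B$ by their Taylor polynomials of degree $N$ therefore gives $\nabla u$ up to $O(\delta^N)$. Recursions of this kind for Dirichlet problems with thin ligaments go back to Maz'ya, Nazarov and Plamenevskii [MNP]. The coordinate-free form used here allows any contact set.

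**Example 1.5.** For two balls, take $N=1$. On the shortest segment, with $t=(x_1+\varepsilon)/(2\varepsilon)$,

$$
\partial_1u=\lambda\Big(\frac1{2\varepsilon}+\frac{3t^2-1}{3r_1}+\frac{3(1-t)^2-1}{3r_2}\Big)+O(\varepsilon).
$$

Since $\nabla\bar u$ is constant there, the logarithmic error in Theorem 1.1 is of optimal order whenever $\Psi\ne0$.

Section 2 reduces the theorems to four propositions, which are proved in Sections 3–6. The key step is Proposition 2.2, where we differentiate the fluxes with respect to the distance between the inclusions. The Appendix contains the counterexamples of Theorem 1.3.

## 2. Proofs of the theorems

By scaling and linearity we take $r=1$ and $\|H\|\le1$. Put $\omega=\min(\delta,1)$. Unless stated otherwise, $C$ and $c$ depend only on $n$ and $L$.

Call $W$ *neutral* if it is harmonic outside a compact set and $W-W_\infty=O(|x|^{1-n})$ for a constant $W_\infty$. Its means over large spheres then equal $W_\infty$, so it has zero flux at infinity and no strict extremum there. Consequently, if $U$ is open with bounded nonempty complement,

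$$
\sup_UW=\max_{\partial U}W\quad\text{for neutral subharmonic }W\in C(\overline U).\tag{2.1}
$$

Continuous data on $\partial\Omega$ have a unique neutral harmonic extension. For $n=2$ it is the bounded extension. For $n\ge3$, add to the decaying extension a multiple of one minus the equilibrium potential.

We use the decomposition of [Y, KLY1]. Let $h$ be the neutral harmonic function equal to $1$ on $\partial D_1$ and $0$ on $\partial D_2$. Let $g$ be harmonic in $\Omega$ and zero on $\partial\Omega$, with $g-H$ neutral. Extend both by their boundary constants into the inclusions. Set

$$
\mathcal E=\int_\Omega|\nabla h|^2dx=\int_{\partial D_2}\partial_\nu h\,dS,\qquad
Q=\int_{\partial D_1}\partial_\nu g\,dS=-\int_{\partial D_2}\partial_\nu g\,dS.
$$

The flux conditions in (1.1) give

$$
\nabla u=\lambda\nabla h+\nabla g,\qquad\lambda=Q/\mathcal E.\tag{2.2}
$$

For the pair $(D_1^s,D_2^s)$ we write $\Omega^s$, $h^s$, $g^s$, $\mathcal E(s)$, $Q(s)$.

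**Proposition 2.1.** *(i) If $\varepsilon\le1$, then*

$$
|\nabla h-\nabla\bar u|+|\nabla g-\nabla H|\le C\ \text{ in }\Omega,\qquad
|\nabla g|\le Ce^{-c/\sqrt\omega}\ \text{ where }\min(d_1,d_2)\le\tfrac12.
$$

*Moreover $|Q|+|\mathcal E-I|\le C$, $I\ge c$, and $\mathcal E\ge cI$.*

*(ii) If $\varepsilon\ge c_0>0$, then $|\nabla u-\nabla H|\le C(n,L,c_0)$ in $\Omega$.*

**Proposition 2.2.** *The limit $Q_0=\lim_{s\to0}Q(s)$ exists. Let $M=\limsup_{s\to0}(\mathcal E(s)-I(s))$. If $\varepsilon\le1$, then*

$$
|Q(\varepsilon)-Q_0|\le C\varepsilon,\qquad|\mathcal E(\varepsilon)-I(\varepsilon)-M|\le C\varepsilon I(\varepsilon).
$$

In the next two propositions the touching pair is fixed, and constants may depend on it.

**Proposition 2.3.** *Let $n=3$. (The normalization $r=1$ is not needed here.)*

*(i) For two balls, $Q_0=4\pi R\Psi$ and $\mathcal E(\varepsilon)=2\pi R\big(\log(R/\varepsilon)+\Lambda\big)+o(1)$.*

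*(ii) Under the assumptions of Theorem 1.3(i),*

$$
I(\varepsilon)=\kappa|\log\varepsilon|+\mathrm{const}+O(\varepsilon^{m/2-1}+\varepsilon|\log\varepsilon|).
$$

*If $f=|x'|^2+|x'|^m$ with $m<4$, the error term equals $(c_m+o(1))\varepsilon^{m/2-1}$ with $c_m>0$.*

**Proposition 2.4.** *Let the boundaries be smooth. For all $N,j\ge0$,*

$$
|\nabla^j(h-h_N)|+|\nabla^jg|\le C_{N,j}\delta^{N+1-j}\quad\text{in }\Omega\cap\{\delta\le\tfrac12\},
$$

*and $Q(s)$ is smooth up to $s=0$. If the contact is nondegenerate, then $\mathcal E=A\rho_n+B$, with $A,B$ smooth up to $s=0$ and $A(0)\ne0$.*

**Proof of Theorem 1.2.** By Propositions 2.1 and 2.2, we can choose $c_0$ so that $I+M\ge\mathcal E/2\ge cI$ for $\varepsilon\le c_0$. Then

$$
|\lambda|\le\frac CI,\qquad\Big|\lambda-\frac{Q_0}{I+M}\Big|\le\frac{C\varepsilon}I .
$$

Since $|\nabla\bar u|\le1/(2\varepsilon)$ and $|\nabla h-\nabla\bar u|\le C$, (2.2) gives

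$$
\Big|\nabla u-\nabla g-\frac{Q_0}{I+M}\nabla\bar u\Big|\le\frac CI .
$$

The two bounds for $\nabla g$ yield (1.3) and (1.4). The case $\varepsilon>c_0$ is Proposition 2.1(ii). ∎

**Proof of Theorem 1.1.** Here $r_2=1$ and $\frac12\le R<1$. Let $\varrho$ be the distance to the center of $D_1$. On $\partial D_2$ we have $dS=2\pi\varrho\,d\varrho/(r_1+1+2\varepsilon)$. Hence, for $\varepsilon\le c_0$,

$$
I(\varepsilon)=2\pi\,\frac{2+r_1\log(1+1/\varepsilon)}{r_1+1+2\varepsilon}
=2\pi R\log\Big(1+\frac R\varepsilon\Big)+M_1+O(\varepsilon|\log\varepsilon|),
$$

where $M_1$ is independent of $\varepsilon$ and the implied constant is absolute.

Letting $\varepsilon\to0$ in Propositions 2.2 and 2.3(i) shows that $M+M_1=2\pi R\Lambda$. Therefore $|Q_0/(I+M)-\lambda_\varepsilon|\le C\varepsilon/|\log\varepsilon|$, and both estimates follow from Theorem 1.2.

If $\varepsilon>c_0$, then $|\lambda_\varepsilon\nabla\bar u|\le C$, because $|Q_0|\le C$ and $\Lambda>2\gamma$. Both estimates then follow from Proposition 2.1(ii). ∎

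**Proofs of Theorems 1.3(i) and 1.4.** For the first, insert Proposition 2.3(ii) into (1.3). The error $\varepsilon|\log\varepsilon|$ in $I$ contributes only $O(1)$ to the field. The second follows from (2.2), Proposition 2.4 and $|\lambda|\le C$. ∎

## 3. Proof of Proposition 2.1

Comparison with an auxiliary function that is linear across the gap is the method of [LLY, L]. For strictly convex inclusions, the exponential decay of $\nabla g$ is known from [LLBY, KLeY]. We use barriers built from $d_1$ and $d_2$, which require no convexity.

### 3.1. The geometry of the gap

We use the following standard consequences of (A). The boundaries are uniformly $C^{1,1}$ at unit scale, and $c\le|\partial D_2|\le C$. The function $d_i$ is $C^1$ on $\{d_i<1\}\setminus D_i$, with $|\nabla d_i|=1$. Its Hessian has norm at most $2$ where $0<d_i\le\frac12$.

**Lemma 3.1.** *In $\overline\Omega\cap\{\delta<1\}$ we have $q=|\nabla\delta|^2\le4\delta$.*

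*Proof.* The unit ball centered at $x-(1+d_i)\nabla d_i$ lies in $D_i$. These two balls are disjoint, so

$$
4\le|(1+d_1)\nabla d_1-(1+d_2)\nabla d_2|^2=(2+\delta)^2-(1+d_1)(1+d_2)q.
$$

Hence $q\le(4\delta+\delta^2)/(1+\delta)\le4\delta$. ∎

Note that $\nabla d_i\cdot\nabla\delta=q/2$. With $t=\bar u$, direct differentiation gives

$$
\begin{gathered}
\delta\nabla\bar u=\mathbf b,\qquad|\mathbf b|^2=1-t(1-t)q,\qquad\mathbf b\cdot\nabla\delta=(\tfrac12-t)q,\\
\delta^2\Delta\bar u=\delta(\Delta d_2-t\Delta\delta)-(1-2t)q.
\end{gathered}\tag{3.1}
$$

Let $p=1+\bar u(1-\bar u)\in[1,\frac54]$. For a positive function $w=w(\delta)$, Lemma 3.1 and (3.1) give

$$
\delta^2\Delta(wp)\le(-2+C\delta)w+C\delta^2|w'|+C\delta^3|w''|\quad\text{in }\Omega\cap\{\delta\le\tfrac12\}.
$$

Take $w=\delta^k$ with $k\in\mathbb R$, or $w=e^{-c/\sqrt\delta}$ with $c$ small. Then there is $\delta_*\in(0,\frac14]$, depending also on $k$, such that

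$$
\Delta(wp)\le-\delta^{-2}w\quad\text{in }\Omega\cap\{\delta\le\delta_*\}.\tag{3.2}
$$

### 3.2. A weighted maximum principle

Let $\mathcal N=\overline\Omega\cap\{d_2\le\frac14\}$.

**Lemma 3.2.** *Let $k\in\mathbb R$, and let $U\subset\Omega$ be open with bounded complement. Suppose $W\in C(\overline U)$ is neutral, $|W|\le\omega^k$ on $\partial U$, and $|\Delta W|\le\omega^{k-2}\mathbf 1_{\mathcal N}$ in $U$. Then $|W|\le C_k\omega^k$ in $U$.*

*Proof.* Define $\phi$ by $\phi(0)=1$ and $\phi'(\tau)=e^{-2n\tau}(\frac12-\tau)_+$. Then $\phi(d_2)$ is $C^{1,1}$ in $\Omega$ and constant for $d_2\ge\frac12$. For $d_2<\frac12$ we have $\Delta d_2\le2n$, so $\Delta\phi(d_2)\le-e^{-n}$.

Suppose $k\le0$. Choose a smooth cutoff $\zeta\ge0$ equal to $1$ on $[0,\delta_*/2]$ and to $0$ on $[\delta_*,\infty)$. Put

$$
\Phi=\zeta(\delta)\delta^kp+C_*\phi(d_2).
$$

The first term is supported in $\mathcal N$ and has bounded Laplacian where $\delta\ge\delta_*/2$. By (3.2), for large $C_*$,

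$$
\omega^k\le\Phi\le C_k\omega^k,\qquad-\Delta\Phi\ge\omega^{k-2}\mathbf 1_{\mathcal N}.
$$

Now apply (2.1) to $\pm W-\Phi$.

If $k>0$, the case $k=0$ first gives $|W|\le C$. Then (3.2) allows us to compare $\pm W$ with a multiple of $\delta^kp$ in the bounded set $U\cap\{\delta<\delta_*\}$. ∎

The ball $B_x=B(x,\omega(x)/8)$ meets at most one inclusion, and $\omega$ is comparable to $\omega(x)$ on it. Rescale it to unit size and apply the local $W^{2,p}$ estimates with $p>n$ [GT, Theorems 9.11 and 9.13]. For $W$ constant on each $\partial D_i$, this gives

$$
|\nabla W(x)|\le C\Big(\omega(x)^{-1}\operatorname*{osc}_{B_x\cap\Omega}W+\omega(x)\sup_{B_x\cap\Omega}|\Delta W|\Big).\tag{3.3}
$$

### 3.3. Completion of the proof

**Step 1. The function $h$.** Let $\eta$ be a smooth cutoff equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Let $\chi$ be smooth and nondecreasing, with $\chi(\tau)=\tau$ on $[0,\frac18]$ and $\chi$ constant on $[\frac14,\infty)$. Set

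$$
\bar h=T(d_1,d_2):=1-\eta(d_2)\frac{\chi(d_1)}{\chi(d_1)+d_2},\qquad F=\Delta\bar h.
$$

Then $\bar h\in C^{1,1}(\overline\Omega)$ has the same boundary values as $h$. It equals $\bar u$ where $\delta\le\frac18$, and it equals $1$ outside $\mathcal N$.

By (3.1) and Lemma 3.1, $|F|\le C\omega^{-1}\mathbf 1_{\mathcal N}$. Lemma 3.2 with $k=1$ gives $|h-\bar h|\le C\omega$, and (3.3) gives $|\nabla(h-\bar h)|\le C$. Both $\nabla\bar h$ and $\nabla\bar u$ are bounded where $\delta\ge\frac18$, so $|\nabla h-\nabla\bar u|\le C$.

On $\partial D_2$ we have $\partial_\nu\bar h=1/\chi(d_1)$, whence $|\mathcal E-I|\le C$. Let $\varepsilon\le1$. Then $d_1\le L+2$ on $\partial D_2$, so $I\ge c$. Also $h$ equals $1$ and $0$ on the unit balls centered at $\pm(1+\varepsilon)\mathbf n$, so $\mathcal E\ge c$. Therefore $I\le\mathcal E+C\le C\mathcal E$.

**Step 2. The function $g$.** Let $g_1$ be zero on $\overline{D_1}$ and harmonic outside it, with $g_1-H$ neutral. Applying (2.1) to $\pm(g_1-H)$ gives $|g_1|\le Cr_1$ where $d_1\le r_1$. The boundary gradient estimate at scale $r_1$ gives $|\nabla g_1|\le C$ on $\partial D_1$. By the maximum principle, $|\nabla(g_1-H)|\le C$ outside $D_1$. Thus $g_1$ is $C$-Lipschitz in the ball defining $\|H\|$, whatever the value of $r_1$.

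Let $\varepsilon\le1$. Then $|g_1|\le C$ where $\min(d_1,d_2)\le1$. By (2.1), $|g-g_1|\le C$ in $\Omega$. Comparison with the exponential barrier in (3.2) now gives

$$
|g|\le Ce^{-c/\sqrt\omega}\quad\text{where }\min(d_1,d_2)\le1.\tag{3.4}
$$

By (3.3), the asserted exponential bound for $\nabla g$ follows, with a smaller $c$. In particular $|\nabla g|\le C$ on $\partial\Omega$. Hence $|Q|\le C$, and the maximum principle gives $|\nabla(g-H)|\le C$ in $\Omega$.

**Step 3. The case $\varepsilon\ge c_0$.** The function $W=u-g_1$ is neutral. It is constant on $\partial D_1$ with zero flux there, and its oscillation on $\partial D_2$ is at most $C$. Its value on $\partial D_1$ lies between its extreme values on $\partial D_2$, since otherwise (2.1) and Hopf's lemma would give a nonzero flux. Hence $\operatorname{osc}_\Omega W\le C$.

Since $\omega\ge\min(2c_0,1)$, (3.3) applied to $u$ bounds $\nabla u$ on $\partial\Omega$. The maximum principle for $\nabla(u-H)$ completes the proof. ∎

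## 4. Proof of Proposition 2.2

Throughout this section $0<s\le\varepsilon\le1$, and all functions depend on $(x,s)$. Apply Green's formula to the boundedly supported function $1-\bar h$, paired first with $g$ and then with $1-h$. This gives

$$
Q(s)=\int_{\Omega^s}gF\,dx,\qquad
\mathcal E(s)=\int_{\partial D_2^s}\frac{dS}{\chi(d_1)}+\int_{\Omega^s}(1-h)F\,dx.\tag{4.1}
$$

We shall differentiate these identities in $s$.

### 4.1. Three lemmas

**Lemma 4.1.** *The functions $h$ and $g$ are locally Lipschitz in $(x,s)$, with $|\partial_sh|\le C/\omega$ and $|\partial_sg|\le C$.*

*Proof.* Let $|s'-s|\le s/10$, so that the weights $\omega$ for $s$ and $s'$ are comparable. If $x\in\overline{D_i^s}$, then one of the points $x\pm(s'-s)\mathbf n$ lies in $\overline{D_i^{s'}}$. At that point $h^{s'}$ and $g^{s'}$ take the values $h^s(x)$ and $g^s(x)$. Proposition 2.1 therefore gives

$$
|h^{s'}(x)-h^s(x)|\le C|s'-s|/\omega(x),\qquad|g^{s'}(x)-g^s(x)|\le C|s'-s|.
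$$

By symmetry the same holds on $\overline{D_i^{s'}}$. In $U=\Omega^s\cap\Omega^{s'}$ both differences are neutral and harmonic. Lemma 3.2 with $k=-1$ and $k=0$ extends the bounds to $U$. ∎

In the next two lemmas $\mu$ denotes either $1$ or $1/(\omega+\varepsilon)$.

**Lemma 4.2.** *We have*

$$
\int_{\mathcal N}\frac\mu\omega\,dx+\int_{\mathcal N\cap\partial\Omega^s}\mu\,dS\le C\int_{\partial D_2^s}\mu\,dS.
$$

*Proof.* For $x\in\mathcal N$, let $x^*=x-d_2\nabla d_2\in\partial D_2^s$. We claim that

$$
\omega(x)/8\le\omega(x^*)\le\omega(x).
$$

The upper bound is the triangle inequality. If $\delta(x)\ge\frac34$, then $d_1(x^*)\ge d_1(x)-d_2(x)\ge\frac14$. Otherwise, the unit ball centered at $z=x+(1-d_1)\nabla d_1$ is disjoint from $D_1^s$. By Lemma 3.1 and $d_2\le\frac14$,

$$
|z-x^*|^2=(1-\delta)^2+(1-d_1)d_2q\le1-\delta(1-\delta)\le1-\delta/4.
$$

So $d_1(x^*)\ge\delta(x)/8$, which proves the claim.

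Let $S_x=\partial D_2^s\cap B(x^*,\omega(x)/32)$. This patch has area at least $c\,\omega(x)^{n-1}$, and $\omega$ is comparable to $\omega(x)$ on it. Therefore

$$
\mu(x)\le C\int_{S_x}\mu\,\omega^{1-n}\,dS.
$$

For fixed $y$, the points $x$ with $y\in S_x$ lie in $B(y,C\omega(y))$ and have $\omega(x)$ comparable to $\omega(y)$. They form a set of mass at most $C\omega(y)^{n-1}$, both for $dx/\omega$ and for surface measure on $\partial\Omega^s$. Fubini's theorem gives the result. ∎

**Lemma 4.3.** *Let $\varphi$ be locally Lipschitz in $(x,s)$, with $|\varphi|+\omega|\nabla_{x,s}\varphi|\le C\omega\mu$ in $\Omega^s\cap\{d_2\le\frac12\}$. Then $J(s)=\int_{\Omega^s}\varphi F\,dx$ is locally Lipschitz, and*

$$
|J'(s)|\le C\int_{\partial D_2^s}\mu\,dS\quad\text{for almost every }s.
$$

*Proof.* By the chain rule, $F=a_0+a_1\Delta d_1+a_2\Delta d_2$, where

$$
a_i=\partial_iT\quad(i=1,2),\qquad a_0=\sum_{i,j}\partial_{ij}T\,\nabla d_i\cdot\nabla d_j .
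$$

These coefficients are supported in $\mathcal N$, and $a_1$ vanishes where $d_1\ge\frac14$. Where $\delta\le\frac18$, we have

$$
a_1=-\bar u/\delta,\qquad a_2=(1-\bar u)/\delta,\qquad a_0=(2\bar u-1)q/\delta^2.
$$

There $q\le4\delta$ and $|\nabla_{x,s}q|\le C$. Where $\delta\ge\frac18$, the coefficients and their first derivatives are bounded. Thus, for $j=0,1,2$,

$$
|a_j\varphi|\le C\mu,\qquad|\nabla_{x,s}(a_j\varphi)|\le C\mu/\omega.
$$

To treat the term $a_i\varphi\,\Delta d_i$, use coordinates moving with $D_i^s$. In these coordinates the bounded factor $\Delta d_i$ does not depend on $s$, so it is never differentiated. For the term $a_0\varphi$, use either system.

Compare the integrals at $s$ and $s'$. A point farther than $2|s'-s|$ from $\partial\Omega^s$ does not cross the boundary during the motion. Such points contribute at most $C$ times the integral of $\int_{\mathcal N}\mu\,\omega^{-1}dx$ over the parameters between $s$ and $s'$. The remaining layer contributes at most

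$$
C|s'-s|\Big(\int_{\mathcal N\cap\partial\Omega^s}\mu\,dS+o(1)\Big)\quad\text{as }s'\to s.
$$

Both contributions are locally $O(|s'-s|)$. Divide by $|s'-s|$, let $s'\to s$, and apply Lemma 4.2. ∎

### 4.2. Completion of the proof

By (3.4), Proposition 2.1 and Lemma 4.1, we may apply Lemma 4.3 with $\varphi=g$ and $\mu=1$. It gives $|Q'|\le C$, which proves the assertion about $Q$.

Now take $\mu=1/(\omega+\varepsilon)$. At corresponding points of $\partial D_2^s$ and $\partial D_2^\varepsilon$, the values of $d_1$ differ by at most $2\varepsilon$, and they are at most $L+2$. Hence

$$
\int_{\partial D_2^s}\mu\,dS\le CI(\varepsilon)\quad\text{for }0<s\le\varepsilon.
$$

Using $1=\omega\mu+\varepsilon\mu$, split (4.1) as

$$
\mathcal E(s)-I(s)=\int_{\partial D_2^s}\Big(\frac1{\chi(d_1)}-\frac1{d_1}\Big)dS+\int_{\Omega^s}(1-h)\,\omega\mu F\,dx+\varepsilon\int_{\Omega^s}(1-h)\,\mu F\,dx.
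$$

The first term is $C$-Lipschitz in $s$. The second has derivative at most $CI(\varepsilon)$ in absolute value, by Lemmas 4.1 and 4.3. The third is at most $C\varepsilon I(\varepsilon)$ in absolute value, by Lemma 4.2. So the oscillation of $\mathcal E-I$ on $(0,\varepsilon]$ is at most $C\varepsilon I(\varepsilon)$, and the proposition follows. ∎

**Remark 4.4.** By Lemma 4.1, $g^s$ converges uniformly to the corresponding solution $g^0$ for the touching pair. The normal derivatives are bounded. They converge off the contact set by boundary regularity, and tend to zero on it by Proposition 2.1. Hence

$$
Q_0=\int_{\partial D_1^0\setminus\partial D_2^0}\partial_\nu g^0\,dS.
$$

This is the flux used as a blow-up factor in [GN, KLeY, L].

**Remark 4.5.** The proof also applies in the setting of [LLY], where $u$ is prescribed on the boundary of a bounded $C^2$ domain $G$ containing the closures of the inclusions. Let $H$ be the harmonic extension of the data, and choose $r_1=r_2$ small compared with the distance from the inclusions to $\partial G$. Call $W$ neutral if it is harmonic near $\partial G$, constant on $\partial G$, and has zero flux through $\partial G$. Hopf's lemma gives (2.1), with the maximum taken over $\partial U\setminus\partial G$. This bounds $g-H$ directly, and the boundary estimate bounds $\nabla(g-H)$ on $\partial G$. The rest of the proof of (1.3), (1.4) and Theorem 1.3(i) is unchanged, with constants depending on the geometry and the data.

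## 5. Proof of Proposition 2.3

### 5.1. Two balls

These limits are known [Le, LYu, LWX]. We derive them by image charges, as in [LYun, LYu], to fix the normalization.

Let $o\pm a\mathbf n$ be the two points that are inverse to each other in both spheres. Put $\sinh\xi_i=a/r_i$ and $\xi=\xi_1+\xi_2$. From $2\varepsilon=\sum_i(\sqrt{r_i^2+a^2}-r_i)$ we get

$$
\xi\sim2\sqrt{\varepsilon/R},\qquad a/\xi=R+O(\varepsilon),\qquad\xi_1/\xi\to\beta,\qquad\xi_2/\xi\to\alpha,\qquad o\to0.
$$

Let

$$
G^\pm_\tau(x)=\frac a{\sinh\tau\;|x-o\mp a\coth\tau\,\mathbf n|}.
$$

Kelvin's reflection gives $G^+_{\xi_1}=1$ and $G^-_\tau=G^+_{\tau+\xi_1}$ on $\partial D_1$. Likewise $G^-_{\xi_2}=1$ and $G^+_\tau=G^-_{\tau+\xi_2}$ on $\partial D_2$. Therefore

$$
v_1=\sum_{k\ge0}\big(G^+_{k\xi+\xi_1}-G^-_{(k+1)\xi}\big),\qquad
v_2=\sum_{k\ge0}\big(G^-_{k\xi+\xi_2}-G^+_{(k+1)\xi}\big)
$$

satisfy $v_i=1$ on $\partial D_i$ and $v_i=0$ on the other sphere.

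The function $1/\sinh\tau-\tau^{-1}\mathbf 1_{\tau<1}$ has bounded variation on $(0,\infty)$ and integral $\log2$. A Riemann sum gives, locally uniformly in $z>0$,

$$
S(z):=\sum_{k\ge0}\frac a{\sinh((k+z)\xi)}=R\Big(\frac12\log\frac R\varepsilon+\gamma-\psi(z)\Big)+o(1).
$$

The total charge of $v_i$ is $S(\xi_i/\xi)-S(1)$. We have $h=\mu_2+\mu_1v_1-\mu_2v_2$, where the constants $\mu_1+\mu_2=1$ are chosen to make the total charge zero. Thus $\mu_1\to\psi(\alpha)/(\psi(\alpha)+\psi(\beta))$. Summing the charges in $D_1$,

$$
\mathcal E=4\pi\big[S(1)+\mu_1\big(S(\xi_1/\xi)-S(1)\big)\big]=2\pi R\Big(\log\frac R\varepsilon+\Lambda\Big)+o(1).
$$

Green's formula for the neutral functions $h$ and $g-H$ gives

$$
Q=-\int_{\partial\Omega}H\,\partial_\nu h\,dS=4\pi\sum_je_j\big(H(z_j)-H(o)\big).
$$

Here $e_j$ are the charges of $h$, $z_j$ are their positions, and we used $\sum e_j=0$. Since $\tau^2\cosh\tau/\sinh^2\tau$ is bounded, the terms of index $k$ are $O((k+1)^{-2})$ uniformly for small $\varepsilon$. Dominated convergence gives $Q_0=4\pi R\Psi$.

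### 5.2. A nondegenerate contact

Outside a small fixed patch about the contact point, the integral defining $I(s)$ is Lipschitz in $s$. On the patch, consider the point $(f_2(x')-s,x')\in\partial D_2^s$. The segment from it to $\partial D_1^s$ in the direction $\mathbf n$ has length $\ell=2s+f(x')$, which is comparable to $s+|x'|^2$.

The gradient $\nabla d_1$ is Lipschitz and equals $-\mathbf n$ at $s\mathbf n$. So, along the segment,

$$
1+\partial_1d_1=\tfrac12|\nabla d_1+\mathbf n|^2=O(\ell).
$$

Hence at the chosen point $d_1=\ell(1+O(\ell))$, and the derivative of this value in $s$ is $2+O(\ell)$. Also $dS=(1+O(\ell))dx'$. It follows that

$$
I'(s)=-2\int\frac{dx'}{(2s+f)^2}+O(|\log s|).
$$

Substitute $y=(\mathbf K/2)^{1/2}x'$, take the patch to be a small disk in $y$, and write $f=|y|^2+e(y)$. Then

$$
\frac1{(2s+f)^2}=\frac1{(2s+|y|^2)^2}-\frac{2e}{(2s+|y|^2)^3}+O\Big(\frac{|y|^6+|y|^{2m}}{(2s+|y|^2)^4}\Big).
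$$

The first term contributes $-\kappa/s+O(1)$ to $I'$. The last contributes $O(|\log s|+s^{m-3})$, and $s^{m-3}=o(s^{m/2-2})$.

In the middle term the cubic form integrates to zero, and the rest contributes $O(s^{m/2-2}+|\log s|)$. If $e=|y|^m$ with $m<4$, scaling shows that this contribution is asymptotic to a positive multiple of $s^{m/2-2}$. Integrating $I'(s)+\kappa/s$ from $0$ to $\varepsilon$ proves (ii). ∎

## 6. Proof of Proposition 2.4

The distance functions are now smooth in $(x,s)$ near their respective boundaries, with bounded derivatives of all orders. For $s>0$, the functions $h$ and $g$ are smooth in $(x,s)$ up to the boundary, by the usual smooth dependence of a Dirichlet problem on its domain. Their $s$-derivatives are neutral, by the Poisson formula outside a large ball. We need bounds that are uniform as $s\to0$.

**Step 1. The formal solution.** Let $\mathcal I_k$ consist of the finite sums of terms

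$$
a\,\delta^j\,\partial_{i_1}\delta\cdots\partial_{i_l}\delta,\qquad2j+l\ge k,
$$

where $a$ is a polynomial in $t$ and the derivatives of $d_1,d_2$. An $x$-derivative maps $\mathcal I_k$ to $\mathcal I_{k-1}$.

The operator $\mathbf b\cdot\nabla_x$ preserves $\mathcal I_k$. Indeed, $\mathbf b\cdot\nabla\delta=(\frac12-t)q\in\mathcal I_2$. Also $\nabla d_i\cdot\nabla\partial_jd_i=0$, so

$$
\mathbf b\cdot\nabla\partial_j\delta=\nabla\delta\cdot(\nabla\partial_jd_1-t\nabla\partial_j\delta)\in\mathcal I_1.
$$

Consequently $\mathcal L$ maps $\mathcal I_k$ to $\mathcal I_{k+2}$, and $P_k\in\mathcal I_{2k}$.

By (3.1), $\delta^2\Delta[P(x,\bar u)]=(P_{tt}+\mathcal LP)(x,\bar u)$. The recursion therefore telescopes to

$$
\delta^2\Delta h_N=(\mathcal LP_N)(x,\bar u),\qquad\mathcal LP_N\in\mathcal I_{2N+2}.
$$

By Lemma 3.1, $|\nabla_{x,s}^j[P(x,\bar u)]|\le C\delta^{k-j}$ for $P\in\mathcal I_{2k}$. Set

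$$
W_N=h-\bar h-\eta(2\delta)(h_N-\bar u).
$$

This function is neutral, vanishes on $\partial\Omega^s$, and equals $h-h_N$ where $\delta\le\frac1{16}$. It satisfies $|\nabla_{x,s}^j\Delta W_N|\le C\omega^{N-1-j}\mathbf 1_{\mathcal N}$.

**Step 2. The remainders.** Let $W$ be $W_N$ or $g$. We claim that, for all $i,j\ge0$,

$$
|\nabla_x^i\partial_s^jW|\le C\omega^{N+1-i-j}\quad\text{where }\min(d_1,d_2)\le\tfrac12.\tag{6.1}
$$

We use induction on $j$. For $j=0$, the bound on $W$ follows from Lemma 3.2 or (3.4). Schauder estimates on the rescaled balls $B_x$ [GT, Chapter 6] then bound all $x$-derivatives.

Let $j\ge1$. Since $W$ vanishes on the moving boundaries, $(\partial_s+\partial_1)^jW=0$ on $\partial D_1^s$ and $(\partial_s-\partial_1)^jW=0$ on $\partial D_2^s$. So the boundary values of $\partial_s^jW$ are linear combinations of $\partial_1^l\partial_s^{j-l}W$ with $l\ge1$. By induction, the $x$-derivatives of order $i$ of these functions are $O(\omega^{N+1-j-i})$.

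Lemma 3.2 with $k=N+1-j$ bounds $\partial_s^jW$. Schauder estimates with these boundary data bound its $x$-derivatives. This proves (6.1).

The pointwise assertion of the proposition follows. Since $N$ is arbitrary, all derivatives of $Q(s)$ are bounded, so $Q$ is smooth up to $s=0$.

**Step 3. The energy.** Suppose the contact is nondegenerate. On $\partial D_2^s$ near the origin,

$$
d_1\partial_\nu h=\sum_{k=0}^N\partial_tP_k(x,0)+d_1\partial_\nu W_N.
$$

By (6.1), with $N$ arbitrary, this is a smooth function of $(x',s)$ up to $s=0$. It equals $1$ at $(0,0)$. The quotient $d_1/(2s+f)$ has the same two properties, since it is the mean of $-\partial_1d_1$ along the segment used in Section 5.2. Away from the origin, $\partial_\nu h$ is smooth up to $s=0$.

A partition of unity and the Morse lemma for $f$ now give

$$
\mathcal E(s)=\int_{|y|<\varrho_0}\frac{a(y,s)}{2s+|y|^2}\,dy+(\text{smooth in }s),
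$$

with $a$ smooth, supported in $|y|<\varrho_0$, and $a(0,0)>0$.

The integral of $a(\varrho\vartheta,s)$ over $\vartheta\in\mathbb S^{n-2}$ is smooth and even in $\varrho$. By Whitney's theorem on even functions, it equals $\tilde a(\varrho^2,s)$ with $\tilde a$ smooth on $\mathbb R\times[0,\varepsilon_0]$. The quotient $(\tilde a(z,s)-\tilde a(-2s,s))/(z+2s)$ is smooth, so

$$
\mathcal E(s)=\tilde a(-2s,s)\int_0^{\varrho_0}\frac{\varrho^{n-2}\,d\varrho}{2s+\varrho^2}+(\text{smooth in }s).
$$

Polynomial division reduces the last integral to the elementary cases $n=2$ and $n=3$. It equals a nonzero constant times $\rho_n(s)$, plus a smooth function of $s$. ∎

## 7. Appendix: proof of Theorem 1.3(ii) and (iii)

Let $D_1^0\subset\{x_1>0\}$ be bounded and convex, with boundary smooth away from the origin. Let $D_2^0$ be its mirror image in $\{x_1=0\}$, and let $H=x_1$. Put $\Omega_+=\Omega\cap\{x_1>0\}$. The decomposition (2.2) remains valid for $C^{1,\theta}$ boundaries.

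The functions $u$ and $g$ are odd in $x_1$. Thus $g=0$ on $\partial\Omega_+$, and $g-x_1\to0$ at infinity. The maximum principle gives $g>0$ and $g\ge x_1-C$ in $\Omega_+$. Hence $\partial_\nu g\ge0$ on $\partial D_1$. By Harnack's inequality and Hopf's lemma, $\partial_\nu g\ge c$ on a fixed smooth patch away from the gap. Therefore

$$
Q(\varepsilon)\ge c>0\quad\text{for all small }\varepsilon.\tag{7.1}
$$

**Proof of (ii).** Take $f_1=\frac12(|x'|^2+|x'|^m)$ near the origin. By (7.1), $Q_0>0$. Proposition 2.3(ii) gives

$$
\frac{Q_0}{I+M}=\frac{Q_0}{\kappa|\log\varepsilon|+M_*}-(c'+o(1))\frac{\varepsilon^{m/2-1}}{|\log\varepsilon|^2},\qquad c'>0.
$$

The first term on the right either coincides with $a/(|\log\varepsilon|+b)$, or differs from it by at least $c|\log\varepsilon|^{-2}$ for small $\varepsilon$. In both cases the assertion follows from (1.3) and $\|\nabla\bar u\|_\infty=1/(2\varepsilon)$. ∎

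**Proof of (iii).** Take $f_1=|x'|^{1+\theta}$ near the origin. Apply Dirichlet's principle with a test function that is linear in $x_1$ across the gap and constant near infinity. This gives

$$
\mathcal E\le C+C\int_{|x'|<1}\frac{dx'}{\varepsilon+|x'|^{1+\theta}}\le C.
$$

By (7.1), $\lambda\ge c$.

Consider the harmonic function $V=\lambda x_1/(2\varepsilon)-u$ in $\Omega_+$. It vanishes on $\{x_1=0\}$ and equals $\lambda(x_1-\varepsilon)/(2\varepsilon)\ge0$ on $\partial D_1$. For small $\varepsilon$ its lower limit at infinity is nonnegative. Thus $V\ge0$.

On the patch of $\partial D_1$ facing the gap where $\varepsilon\le|x'|\le2\varepsilon$, we have $V\ge c\varepsilon^\theta$. After dilation by $1/\varepsilon$, the domains $\Omega_+$ converge locally in $C^1$ to the slab $\{0<x_1<1\}$. So this patch has harmonic measure at least $c$ as seen from $\varepsilon\mathbf n/2$. Hence

$$
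V(\varepsilon\mathbf n/2)\ge c\varepsilon^\theta,\qquad V(0)=V(\varepsilon\mathbf n)=0.
$$

It follows that $\partial_1u$ oscillates by at least $c\varepsilon^{\theta-1}$ on the shortest segment. Both $\nabla H$ and $\nabla\bar u$ are constant on that segment and continuous near it. This proves (iii). ∎

## References

[ACKLY] H. Ammari, G. Ciraolo, H. Kang, H. Lee, K. Yun, Spectral analysis of the Neumann–Poincaré operator and characterization of the stress concentration in anti-plane elasticity, *Arch. Ration. Mech. Anal.* 208 (2013).

[AKL] H. Ammari, H. Kang, M. Lim, Gradient estimates for solutions to the conductivity problem, *Math. Ann.* 332 (2005).

[BASL] I. Babuška, B. Andersson, P. Smith, K. Levin, Damage analysis of fiber composites I, *Comput. Methods Appl. Mech. Engrg.* 172 (1999).

[BLY] E. Bao, Y.Y. Li, B. Yin, Gradient estimates for the perfect conductivity problem, *Arch. Ration. Mech. Anal.* 193 (2009).

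[D] B. Derjaguin, Untersuchungen über die Reibung und Adhäsion IV, *Kolloid-Z.* 69 (1934).

[DY] H. Dong, Z. Yang, Recent developments on elliptic equations from composites, arXiv:2604.03584.

[FLM] C. D. Fosco, F. C. Lombardo, F. D. Mazzitelli, An improved proximity force approximation for electrostatics, arXiv:1201.4783.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GN] Y. Gorb, A. Novikov, Blow-up of solutions to a $p$-Laplace equation, *Multiscale Model. Simul.* 10 (2012).

[JLX] H. Ju, H.G. Li, L. Xu, Blowup analysis for the perfect conductivity problem with convex but not strictly convex inclusions, arXiv:1802.01404.

[KLeY] H. Kang, H. Lee, K. Yun, Optimal estimates and asymptotics for the stress concentration between closely located stiff inclusions, arXiv:1312.0197.

[KLY1] H. Kang, M. Lim, K. Yun, Asymptotics and computation of the solution to the conductivity equation in the presence of adjacent inclusions with extreme conductivities, arXiv:1105.4328.

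[KLY2] H. Kang, M. Lim, K. Yun, Characterization of the electric field concentration between two adjacent spherical perfect conductors, arXiv:1305.0921.

[Le] J. Lekner, Near approach of two conducting spheres: enhancement of external electric field, *J. Electrostatics* 69 (2011).

[L] H.G. Li, Asymptotics for the electric field concentration in the perfect conductivity problem, arXiv:2004.06850.

[LLBY] H.G. Li, Y.Y. Li, E. Bao, B. Yin, Derivative estimates of solutions of elliptic systems in narrow regions, *Quart. Appl. Math.* 72 (2014).

[LLY] H.G. Li, Y.Y. Li, Z. Yang, Asymptotics of the gradient of solutions to the perfect conductivity problem, arXiv:1811.03468.

[LWX] H.G. Li, F. Wang, L. Xu, Characterization of electric fields for perfect conductivity problems in 3D, arXiv:1808.04219.

[LV] Y.Y. Li, M. Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, *Arch. Ration. Mech. Anal.* 153 (2000).

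[LYu] M. Lim, S. Yu, Asymptotic analysis for superfocusing of the electric field in between two nearly touching metallic spheres, arXiv:1412.2464.

[LYun] M. Lim, K. Yun, Blow-up of electric fields between closely spaced spherical perfect conductors, arXiv:0706.3237.

[MNP] V. G. Maz'ya, S. A. Nazarov, B. A. Plamenevskii, The Dirichlet problem in domains with thin cross connections, *Siberian Math. J.* 25 (1984), 297–313.

[Y] K. Yun, Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape, *SIAM J. Appl. Math.* 67 (2007).
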